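\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\HS}{\mathrm{HS}}

\title{A sharp local circular law for products of a deterministic and a random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an $M\times N$ matrix with independent centered entries of variance $(N\wedge M)^{-1}$, and let $T$ and $A$ be deterministic. We show that the linear statistic of a test function $f$ at the eigenvalues of $A+TX$ is within $O(\log N)\|\Delta f\|_{L^1}$ of an explicit deterministic value. We assume only bounded fourth moments and polynomial bounds on $M$, $T$, $A$ and $f$. For $A=0$ this extends the local circular law of Xi, Yang and Yin to all scales above $\sqrt{\log N/N}$ and to the spectral edge, with no assumption on third moments, densities or the regularity of the spectrum. With $p\in(2,4)$ moments the factor $\log N$ is replaced by $(N\wedge M)^{2-p/2}+\log N$. Examples show that both terms, and the tail bound, are sharp. The proof uses neither resolvents nor least singular value estimates.
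\end{abstract}

\section{Introduction}

\noindent{\bf Local laws for non-Hermitian random matrices.}
Let $X$ be an $N\times N$ matrix with independent centered entries of variance $1/N$. The circular law says that its eigenvalues $\mu_j$ spread uniformly over the unit disk. After the work of Girko \cite{Girko}, Bai \cite{Bai} and many others, Tao and Vu \cite{TV10} proved it for all i.i.d.\ entries of finite variance. A local law is an estimate
\begin{equation}\label{intro}
\Big|\sum_j f(\mu_j)-\int f\,d\nu\Big|\le q_N\|\Delta f\|_{L^1},
\end{equation}
where $\nu$ is a deterministic measure of mass $N$. The norm $\|\Delta f\|_{L^1}$ is invariant under dilations. Hence \eqref{intro} is informative in every disk that should contain many more than $q_N$ eigenvalues.

Bourgade, Yau and Yin \cite{BYY1,BYY2,Yin} proved \eqref{intro} with $q_N=N^\epsilon$ for entries with subexponential tails; see also \cite{TV15}. G\"otze, Naumov and Tikhomirov \cite{GNT} obtained $q_N=C\log^5N$ away from the unit circle under $4+\delta$ moments, with probability $1-N^{-c(\delta)}$ for unbounded entries. They asked whether one can take $\delta=0$ and lower the power of the logarithm.

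Xi, Yang and Yin \cite[Theorem 2.6]{XYY} studied $TX$, where $T$ is a deterministic $N\times M$ matrix and $X$ is $M\times N$. They assumed that $M\sim N$, that the entries have all moments, and that the $N\wedge M$ singular values of $T$ are of order one. They also required that $f$ be localized away from the boundary of the spectrum, that the limiting singular value density of $TX-z$ satisfy certain regularity conditions and, when $M\ne N$, that the entries have densities. Their result is $q_N=N^{1/2+\epsilon}$. It improves to $q_N=N^{\epsilon}$ outside the spectrum, or when the third moments vanish. They left open the third moment condition, the boundary and the density assumption. The bound $q_N=N^\epsilon$ is also known for variance profiles \cite{AEK18,AEK21}, which include diagonal $T$, for entries with decaying correlations \cite{AK}, and for Haar invariant models \cite{BES}. None of these covers a general $T$ with a general entry distribution.

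We prove \eqref{intro} with $q_N=C\log N$ under four moments, with none of the other hypotheses just listed. The matrix $T$ may be singular, and an arbitrary deterministic matrix $A$ may be added to $TX$. Only polynomial size bounds remain. For $T=I$ this answers both questions of \cite{GNT}.

\medskip
\noindent{\bf Basic ideas.}
Put $Y=A+TX$. Following Girko, we have to estimate $\log|\det(Y-z)|^2$. We compare it with $\log\E|\det(Y-z)|^2$ in three steps.

(A) The minors of $X$ are orthogonal, a fact also used in \cite{BCG}. So the second moment is explicit, and Markov's inequality gives the upper bound.

(B) For the lower bound we reveal the rows of $X$ one at a time and follow the conditional second moment, which is a positive martingale. The main observation is Lemma \ref{pauli}, a form of the Pauli exclusion principle. It implies that among any $m$ hidden rows there is one whose exposure changes the martingale by a factor of variance $O(1/m)$. We always reveal such a row. The total loss is then $\sum_m O(1/m)=O(\log M)$, for every $T$, $A$ and $z$.

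(C) If the entries have atoms, one row may make the determinant vanish. We therefore average $|\det(Y-z)|^2$ over a tiny circle. The dependence on a single row then has the Krylov structure familiar from pole placement in control theory, and this forces anti-concentration (Lemma \ref{krylov}).

The comparison with the second moment was recently used by Han and Song \cite{HS} to prove global laws for very general variance profiles. They obtain an error $o(N)$, for entry laws without atoms, from a fourth moment bound and concentration. Row exposure for determinants goes back to Girko's method of perpendiculars; see \cite{NV14}. Chen \cite{Chen} follows sums of squared permanents of submatrices under row exposure. That a lower bound at one nearby point can replace a pointwise lower bound is a standard device for random polynomials \cite{NV22}. The adaptive exposure in (B) and the estimate in (C) appear to be new.

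\medskip
\noindent{\bf Conventions.}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on the parameters $p,\kappa$ of Assumption \ref{ass}. We write $[n]=\{1,\dots,n\}$ and $\log_+=\max(\log,0)$, and $dz$ is planar Lebesgue measure. The transpose and adjoint of $B$ are $B^\top$ and $B^\dagger$. Its operator and Hilbert--Schmidt norms are $\|B\|$ and $\|B\|_\HS$.

\section{The main results}

\subsection{Definition of the model}

Let $T\in\C^{N\times M}$ and $A\in\C^{N\times N}$ be deterministic, and put
\[
K=N\wedge M,\qquad \Sigma=TT^\dagger,\qquad Y=A+TX .
\]
The eigenvalues of $Y$ are $\mu_1,\dots,\mu_N$.

\begin{assum}\label{ass}
We have $X=K^{-1/2}\xi$, where the $M\times N$ matrix $\xi$ has independent real or complex entries. For some $p\in(2,4]$ and $\kappa\ge1$,
\[
\E\xi_{ij}=0,\qquad \E|\xi_{ij}|^2=1,\qquad \E|\xi_{ij}|^p\le\kappa .
\]
\end{assum}

This assumption is in force throughout. Define
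\begin{equation}\label{defU}
\phi_z(u)=\det\big[(A-z)(A-z)^\dagger+u\Sigma\big],\qquad
U(z)=\sup_{u\ge0}\big[\log\phi_z(u)-Ku\big].
\end{equation}
The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{density}
The function $U$ is subharmonic, and $\nu:=(4\pi)^{-1}\Delta U$ is a positive measure of mass $N$. Suppose that $A=0$, and let $\sigma_1,\dots,\sigma_n$ be the nonzero eigenvalues of $\Sigma$. Then
\[
\nu=(N-n)\delta_0+\frac K\pi\chi(z)\,dz .
\]
Here $\chi(z)=0$ if $|z|^2\ge K^{-1}\sum_i\sigma_i$. Otherwise
\begin{equation}\label{chi}
\chi(z)=\frac{\sum_i\sigma_i(|z|^2+u\sigma_i)^{-2}}{\sum_i\sigma_i^2(|z|^2+u\sigma_i)^{-2}},
\quad\text{where $u>0$ solves}\quad \sum_i\frac{\sigma_i}{|z|^2+u\sigma_i}=K .
\end{equation}
Under the assumptions of \cite{XYY}, $\chi$ is the function $\tilde\chi_{\mathbb D}$ defined there.
\end{lem}

These formulas are of a known kind in free probability. See \cite{HL} for $A=0$, \cite{Zhong} for $T=I$, and \cite{Kargin} for general variational formulas.

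\subsection{The main theorem}

For $f\in C_c^2(\C)$ put $\mathcal D(f)=\sum_{j=1}^Nf(\mu_j)-\int f\,d\nu$.

\begin{thm}[Local law for $A+TX$]\label{main}
Let $f\in C_c^2(\C)$ and $L\ge1$.

(i) Suppose that $N,M,\|T\|,\|A\|\le e^L$, that $f$ is supported in $\{|z|\le e^L\}$, and that $\|\nabla f\|_\infty\le e^L\|\Delta f\|_{L^1}$. Then for $1\le t\le L$, with probability at least $1-e^{-t}$,
\begin{equation}\label{main1}
|\mathcal D(f)|\le C\big(K^{2-p/2}+tL\big)\|\Delta f\|_{L^1}.
\end{equation}

(ii) Suppose instead that the $\xi_{ij}$ all have densities on $\mathbb R$, or all have densities on $\C$, bounded by $e^L$. Then for all $T$, $A$, $f$ and all $t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{main2}
|\mathcal D(f)|\le C\big(K^{2-p/2}+\log(MN)+tL\big)\|\Delta f\|_{L^1}.
\end{equation}
\end{thm}

The hypotheses of (i) hold for any $T$, $A$ and $f$ once $L$ is large enough. The usual choice is $L=O(\log N)$. Applying (i) to $F_{z_0,a}(z)=K^{2a}F(K^a(z-z_0))$ gives the following statement, in the normalization of \cite{XYY}.

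\begin{cor}[Local circular law for $TX$]\label{cor}
Fix $\tau\in(0,1)$. Let $A=0$, $p=4$, $N\ge2$, $M\le N^{1/\tau}$ and $\|T\|,|z_0|\le\tau^{-1}$. Let $F\in C^2_c(\C)$ be supported in $\{|z|\le\tau^{-1}\}$ and satisfy $\|\nabla F\|_\infty\le N^{1/\tau}\|\Delta F\|_{L^1}$. Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $TX$ left after removing $N-n$ trivial zeros, where $n=\operatorname{rank}T$. Then for $a\in[0,1/2]$ and $1\le t\le\tau^{-1}\log N$, with probability at least $1-e^{-t}$,
\[
\Big|\frac1K\sum_{j=1}^nF_{z_0,a}(\mu_j)-\frac1\pi\int F_{z_0,a}\,\chi\,dz\Big|
\le C_{\tau,\kappa}\,t\,K^{-1+2a}\log N\,\|\Delta F\|_{L^1}.
\]
\end{cor}

\noindent{\it Remark 1:} The point $z_0$ may lie on the boundary of the spectrum. If $M\sim N$ and the $\sigma_i$ are of order one, then \eqref{chi} shows that $\chi$ is of order one on its support. So the local law holds in probability on all scales $\gg\sqrt{\log N/N}$. It holds with probability $1-N^{-D}$, for any fixed $D$, on all scales $\gg\log N/\sqrt N$. For bounded densities, \eqref{main2} gives probability $1-N^{-D}$ already on the former scales.

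\medskip
\noindent{\it Remark 2:} The test functions of \cite{XYY} satisfy our gradient condition unless $\|\Delta F\|_{L^1}$ is smaller than every power of $N$. Under the density hypothesis of \cite{XYY}, part (ii) applies and no such condition is needed.

\medskip
The next result shows that no term in \eqref{main1} can be improved. In (b) and (d), the entries equal $0$ with probability $1/2$ and $\pm\sqrt2$ with probability $1/4$ each.

\begin{prop}[Sharpness]\label{sharp}
For large $N$, there are examples of the following kinds. Each satisfies the hypotheses of Theorem \ref{main}(i) with $L=O(\log N)$ and $\|\Delta f\|_{L^1}\sim1$.

(a) $Y$ is a real Ginibre matrix, and $|\mathcal D(f)|\ge\frac13\log N$ with probability $1-o(1)$.

(b) For every $k\in[N]$, $|\mathcal D(f)|\ge k\log N$ with probability at least $2^{-k}$.

(c) For any given $p\in(2,4)$, we have $M=N$, $Y=X$ and $\kappa=O(1)$, and $|\mathcal D(f)|\ge N^{2-p/2}$ with probability $1-o(1)$.

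(d) The function $f$ does not depend on $N$, and $\sum_jf(\mu_j)$ takes the values $0$ and $\lfloor\log_{10}N\rfloor$ with probability $1/2$ each.
\end{prop}

\noindent{\it Remark 3:} By (a), $q_N\sim\log N$ is optimal in \eqref{intro} even for $T=I$ and $A=0$. By (c), this bound requires four moments. By (d), for general $A$ no deterministic centering removes the logarithm, even for a fixed $f$. These examples do not exclude a smaller error when $A=0$ and the profile $F$ is fixed. For i.i.d.\ matrices with all moments, a smaller error follows on mesoscopic bulk scales from the central limit theorem of \cite{CES}. We do not prove such a refinement for $TX$. In particular, we do not treat the scales between $N^{-1/2}$ and $\sqrt{\log N/N}$.

\subsection{Estimates for the determinant}

\begin{prop}[Second moment]\label{second}
The function $Z(z):=\E|\det(Y-z)|^2$ satisfies
\[
Z(z)=\int_0^\infty e^{-s}\phi_z(s/K)\,ds,\qquad e^{U(z)}\le Z(z)\le e(N+1)^2e^{U(z)} .
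\]
\end{prop}

Note that $Z(z)\ge|\det(A-z)|^2$ is positive for all but finitely many $z$. For $r\ge0$ define
\[
G=G(z,r)=\frac1{2\pi}\int_0^{2\pi}|\det(Y-z-re^{\mathrm i\vartheta})|^2\,d\vartheta .
\]
Let $\xi_i\in\C^N$ be the $i$-th row of $\xi$, written as a column vector. Let $\E_i$ denote expectation over $\xi_i$ alone, and put $\E_I=\prod_{i\in I}\E_i$.

\begin{defn}\label{anti}
Let $\ell\ge1$. We call $G$ \emph{$\ell$-anticoncentrated} if
\[
\E_i(G/\E_iG)^{-1/\ell}\le2
\]
for every $i\in[M]$ and all values of the other rows for which $\E_iG>0$.
\end{defn}

The next theorem passes from one row to the whole matrix. Put
\[
\mathcal E=K^{2-p/2}+\log M,\qquad \theta=\frac{p-2}{2p}.
\]

\begin{thm}[Lower bound for the determinant]\label{lower}
If $G$ is $\ell$-anticoncentrated and $\E G>0$, then
\[
\E(G/\E G)^{-\theta/\ell}\le C\exp(C\mathcal E/\ell).
\]
\end{thm}

\begin{prop}[One row]\label{onerow}
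(i) Let $\Lambda\ge2$ and $r>0$. Suppose that $N,M,\|T\|,\|A\|,|z|,r^{-1}$ and all $|\xi_{ij}|$ are at most $\Lambda$. Then $G(z,r)$ is $\ell$-anticoncentrated with $\ell=C\log\Lambda$.

(ii) Under the hypothesis of Theorem \ref{main}(ii), $G(z,0)$ is $\ell$-anticoncentrated with $\ell=CL$, for every $z$.
\end{prop}

\subsection{Proof of Theorem \ref{main}}

We may assume that $f\not\equiv0$. Put $h(z)=\log|\det(Y-z)|^2-U(z)$. Girko's identity reads
\begin{equation}\label{girko}
\mathcal D(f)=\frac1{4\pi}\int\Delta f(z)\,h(z)\,dz .
\end{equation}

\noindent{\it Step 1: the potential.}
Let $\varphi$ be a probability density on $\C$ and let $r\ge0$. Suppose that $G(z,r)$ is $\ell$-anticoncentrated for all $z\in\operatorname{supp}\varphi$. The mean value inequality gives $\E G\ge Z\ge e^U$. Moreover,
\[
G\le\prod_j(|z-\mu_j|+r)^2\le|\det(Y-z)|^2\exp\Big(\sum_j\frac{2r}{|z-\mu_j|}\Big).
\]
These two facts bound $-h$ from above, and Proposition \ref{second} bounds $h$ from above. For almost every $z$ we get
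\[
|h|\le C\log(2N)+\log_+\frac{|\det(Y-z)|^2}{Z}+\log_+\frac{\E G}{G}+\sum_j\frac{2r}{|z-\mu_j|}.
\]
By Jensen's inequality,
\begin{equation}\label{upper}
\E\exp\Big(\int\varphi\log_+\frac{|\det(Y-z)|^2}{Z}\,dz\Big)\le2 .
\end{equation}
In the same way, Theorem \ref{lower} gives
\[
\E\exp\Big(\frac\theta\ell\int\varphi\log_+\frac{\E G}{G}\,dz\Big)\le1+C\exp(C\mathcal E/\ell).
\]
By Markov's inequality, for $t\ge1$ and with probability at least $1-e^{-t}/2$,
\begin{equation}\label{pot}
\int\varphi|h|\,dz\le C(\mathcal E+\log N+t\ell)+2rN\sup_{\mu\in\C}\int\frac{\varphi(z)}{|z-\mu|}\,dz,
\end{equation}
where the last term is absent if $r=0$.

Part (ii) now follows from \eqref{girko} and Proposition \ref{onerow}(ii), with $r=0$ and $\varphi=|\Delta f|/\|\Delta f\|_{L^1}$. It remains to prove part (i).

\medskip
\noindent{\it Step 2: truncation.}
Let $\epsilon=e^{-4L}$ and $\lambda=(\kappa/\epsilon)^{1/p}$, and consider one entry $x=\xi_{ij}$. We have $\Pp(|x|>\lambda)\le\epsilon$. Using extra randomness, independent for different entries, choose an event $\Omega\supset\{|x|>\lambda\}$ of probability exactly $\epsilon$. Let $\alpha$ and $\beta^2$ be the mean and variance of $x$ conditioned on $\Omega$. H\"older's inequality gives $|\alpha|^2+\beta^2\le\lambda^2$.

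On $\Omega$, replace $x$ by $\alpha\pm\beta$ with an independent fair sign. The new variable has the same mean and variance as $x$. It is bounded by $2\lambda\le e^{CL}$, and its $p$-th absolute moment is at most $17\kappa$. The matrix changes with probability at most $MN\epsilon\le e^{-t}/2$, and $\nu$ does not change. So it suffices to prove \eqref{main1}, with failure probability $e^{-t}/2$, when $|\xi_{ij}|\le e^{CL}$.

\medskip
\noindent{\it Step 3: smoothing.}
Let $\omega$ be the uniform probability density on the disk $|z|\le\delta:=e^{-2L}$. Both measures in $\mathcal D$ have mass $N$, so
\[
|\mathcal D(f)-\mathcal D(f*\omega)|\le2N\delta\|\nabla f\|_\infty\le2\|\Delta f\|_{L^1}.
\]
Put $\varphi=(|\Delta f|*\omega)/\|\Delta f\|_{L^1}$. Then $|\Delta(f*\omega)|\le\|\Delta f\|_{L^1}\varphi$, and $\int\varphi(z)|z-\mu|^{-1}dz\le2/\delta$ for every $\mu$. Take $r=e^{-3L}$. The last term of \eqref{pot} is then at most $4$. By Proposition \ref{onerow}(i), we may take $\ell=CL$ on the support of $\varphi$. Now \eqref{girko} for $f*\omega$ and \eqref{pot} give \eqref{main1}. \qed

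\subsection{Outline of the paper}

Section \ref{tools} proves Proposition \ref{second} and two estimates for quadratic forms. Theorem \ref{lower} is proved in Section \ref{exposure}, and Proposition \ref{onerow} in Section \ref{single}. Section \ref{examples} contains the examples, and Appendix \ref{app} treats the measure $\nu$.

\section{Basic tools}\label{tools}

For $R\subset[M]$ and $S\subset[N]$ with $|R|=|S|$, let $\xi_{R,S}$ be the determinant of the corresponding submatrix of $\xi$. The empty determinant is $1$. Distinct square-free monomials in the entries of $\xi$ are orthonormal. Hence
\begin{equation}\label{orth}
\E\,\xi_{R,S}\,\overline{\xi_{R',S'}}=|R|!\;\mathbf 1(R=R',\,S=S').
\end{equation}

\begin{proof}[Proof of Proposition \ref{second}]
Write $Y-z=(A-z,\ K^{-1/2}T)\binom{I}{\xi}$. The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det(Y-z)=\sum_{|R|=|S|}c_{R,S}\,\xi_{R,S}.
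\end{equation}
Up to sign, $c_{R,S}$ is the determinant formed by the columns of $A-z$ outside $S$ and the columns of $K^{-1/2}T$ in $R$. The same formula gives
\begin{equation}\label{CB2}
\phi_z(s/K)=\sum_{k=0}^Nc_ks^k,\qquad c_k=\sum_{|R|=|S|=k}|c_{R,S}|^2 .
\end{equation}
By \eqref{orth}, $Z=\sum_kk!\,c_k$, which is the stated integral.

Since $\phi_z$ is nondecreasing, $Z\ge e^{-s}\phi_z(s/K)$ for each $s\ge0$. Thus $Z\ge e^U$. Taking $u=k/K$ in \eqref{defU} gives $c_k(k/e)^k\le e^U$. The upper bound follows from $k!\le e(k+1)(k/e)^k$.
\end{proof}

In the next two lemmas, $x\in\C^N$ has independent coordinates with the moments in Assumption \ref{ass}. Also, $B$ is a linear map from $\C^N$ to a Hilbert space, and $b$ is a vector in that space.

\begin{lem}[Small balls]\label{small}
If $B\ne0$ and $d=\|B\|_\HS^2/\|B\|^2$, then
\[
\Pp\big(\|b+Bx\|\le\|B\|_\HS/8\big)\le Ce^{-cd}.
\]
\end{lem}

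\begin{proof}
We may assume that $\|B\|=1$ and that $d$ is large. Choose $\lambda=\lambda(p,\kappa)$ such that $\Pp(|x_j|>\lambda)\le1/4$ and such that $x_j$, conditioned on $|x_j|\le\lambda$, has variance at least $1/2$. Let $J=\{j:|x_j|\le\lambda\}$ and $\beta_j=\|Be_j\|^2\le1$, so that $\sum_j\beta_j=d$. By Hoeffding's inequality, $\sum_{j\in J}\beta_j\ge d/2$ with probability at least $1-e^{-d/8}$.

Condition on such a set $J$ and on $(x_j)_{j\notin J}$. Then $H=\|b+Bx\|$ is a convex $1$-Lipschitz function of independent variables bounded by $\lambda$, and $\E H^2\ge d/4$. Talagrand's inequality \cite[Theorem 2.1.13]{Tao} states that such a function differs from its median by more than $y$ with probability at most $Ce^{-cy^2/\lambda^2}$. So the median is at least $\sqrt d/2-C$, and the claim follows.
\end{proof}

\begin{lem}[One step]\label{step}
Let $Q=\|b+Bx\|^2$. Suppose that $\E Q=1$, $\|B\|^2\le1/m$ and $\E Q^{-1/\ell}\le2$, where $m,\ell\ge1$. Then
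\[
\E Q^{-\theta/\ell}\le1+\epsilon_m,\qquad
\epsilon_m:=\frac C\ell\Big(\frac1m+\frac{m\wedge N}{m^{p/2}}\Big)+\frac C{m^{(p+2)/4}} .
\]
\end{lem}

\begin{proof}
We have $\|b\|^2+\|B\|_\HS^2=1$. Put $\varrho=B^\dagger B$ and write $Q-1=Q_1+Q_2$, where
\[
Q_1=\sum_j\varrho_{jj}(|x_j|^2-1),\qquad
Q_2=\sum_{j\ne l}\bar x_j\varrho_{jl}x_l+2\operatorname{Re}\langle b,Bx\rangle .
\]
First, $\E Q_2^2\le C(\|\varrho\|_\HS^2+|B^\dagger b|^2)\le C\|B\|^2\le C/m$. Next we use the von Bahr--Esseen inequality \cite{vBE}: for independent centered real $y_j$ and $1\le q\le2$, one has $\E|\sum y_j|^q\le2\sum\E|y_j|^q$. Since $\varrho_{jj}\le1/m$ and $\sum_j\varrho_{jj}\le1$, it gives
\[
\E|Q_1|^{p/2}\le C\sum_j\varrho_{jj}^{p/2}\le Cm^{-p/2}(m\wedge N).
\]
The function $\psi(y)=\min(|y|,y^2)$ satisfies $\psi(y+y')\le4\psi(y)+4\psi(y')$ and $\psi(y)\le|y|^{p/2}$. Hence
\begin{equation}\label{psi}
\E\psi(Q-1)\le Cm^{-1}+Cm^{-p/2}(m\wedge N).
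\end{equation}

We also claim that
\begin{equation}\label{bad}
\Pp(Q<1/128)\le Cm^{-p/2}.
\end{equation}
If $\|B\|_\HS^2\ge1/2$, this follows from Lemma \ref{small}, since $d\ge m/2$. Otherwise $\|b\|^2>1/2$, and the event forces $|\langle b/\|b\|,Bx\rangle|\ge1/2$. By Rosenthal's inequality, this linear form has $p$-th moment at most $C\|B\|^p\le Cm^{-p/2}$. So \eqref{bad} follows from Markov's inequality.

Let $s=\theta/\ell\le1$. Taylor's formula, together with a direct check for $y\ge2$ and for $y<1/128$, gives
\[
y^{-s}\le1-s(y-1)+Cs\,\psi(y-1)+y^{-s}\mathbf 1(y<1/128),\qquad y>0 .
\]
Put $y=Q$ and take expectations. The linear term vanishes, and \eqref{psi} controls the next term. By H\"older's inequality and \eqref{bad}, the last term contributes at most
\[
(\E Q^{-1/\ell})^\theta\,\Pp(Q<1/128)^{1-\theta}\le Cm^{-(p+2)/4}. \qedhere
\]
\end{proof}

\section{Lower bound for the determinant}\label{exposure}

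\subsection{An exclusion inequality}

Let $I\subset[M]$, let $\mathcal H$ be a Hilbert space, and consider
\begin{equation}\label{Psi}
\Psi=\sum_{R\subset I}\ \sum_{|S|=|R|}c_{R,S}\,\xi_{R,S},\qquad c_{R,S}\in\mathcal H .
\end{equation}
For $i\in I$, let $\mathcal H_i$ be the space of square integrable $\mathcal H$-valued functions of the rows in $I\setminus\{i\}$. Since $\Psi$ is affine in $\xi_i$, we can write $\Psi=b_i+B_i\xi_i$, with $b_i\in\mathcal H_i$ and a linear map $B_i:\C^N\to\mathcal H_i$.

\begin{lem}\label{pauli}
We have $\sum_{i\in I}\|B_i\|^2\le\E\|\Psi\|^2$.
\end{lem}

\begin{proof}
Let $(e_S)$ be the standard orthonormal basis of the exterior algebra of $\C^N$, and put $c_R=\sum_Se_S\otimes c_{R,S}$. By \eqref{orth}, $\E\|\Psi\|^2=\sum_R|R|!\,\|c_R\|^2$.

For $v\in\C^N$, define the contraction
\[
\iota_ve_S=\sum_{l=1}^k(-1)^{l-1}v_{j_l}\,e_{S\setminus\{j_l\}},\qquad S=\{j_1<\dots<j_k\}.
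\]
It is the adjoint of exterior multiplication by $\bar v$, so $\|\iota_v\|\le|v|$. Expanding the minors along row $i$, we obtain
\[
B_iv=\sum_{R\ni i}\pm\sum_{|S'|=|R|-1}(\iota_vc_R)_{S'}\;\xi_{R\setminus\{i\},S'},
\]
where the sign depends only on $i$ and $R$. Using \eqref{orth} again,
\[
\|B_iv\|^2=\sum_{R\ni i}(|R|-1)!\,\|\iota_vc_R\|^2\le|v|^2\sum_{R\ni i}(|R|-1)!\,\|c_R\|^2 .
\]
Take the supremum over unit vectors $v$ and sum over $i$. Each $R$ is counted $|R|$ times, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{lower}}

Put $s=\theta/\ell$ and $G_I=\E_IG$. We prove the following by induction on $m$. For every $I$ with $|I|=m$, and all values of the rows outside $I$ for which $G_I>0$,
\begin{equation}\label{ind}
\E_I(G/G_I)^{-s}\le\prod_{k=1}^m(1+\epsilon_k).
\end{equation}
The case $m=0$ is trivial.

Let $m\ge1$, and let $\mathcal H$ be $L^2$ of the unit circle with normalized arc length. Then $G=\|\Psi\|^2$, where $\Psi(w)=\det(Y-z-rw)$. Absorb the rows outside $I$ into $A$. Then \eqref{CB} shows that $\Psi$ has the form \eqref{Psi}. By Lemma \ref{pauli}, there is an index $i\in I$ with $\|B_i\|^2\le G_I/m$. This index depends only on the rows outside $I$. Put $I'=I\setminus\{i\}$ and
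\[
Q=\frac{G_{I'}}{G_I}=\frac{\|b_i+B_i\xi_i\|^2}{G_I},\qquad\text{so that}\quad\E_iQ=1 .
\]

Let $\widehat\E$ denote expectation over the rows in $I'$, with their law weighted by $\E_iG/G_I$. This is a probability law that does not depend on $\xi_i$. For almost every $\xi_i$ we have $Q=\widehat\E[G/\E_iG]$. By Jensen's inequality and Definition \ref{anti},
\[
\E_iQ^{-1/\ell}\le\widehat\E\,\E_i(G/\E_iG)^{-1/\ell}\le2 .
\]
In particular, $G_{I'}>0$ almost surely. Lemma \ref{step} gives $\E_iQ^{-s}\le1+\epsilon_m$. Since
\[
\E_I(G/G_I)^{-s}=\E_i\big[Q^{-s}\,\E_{I'}(G/G_{I'})^{-s}\big],
\]
the induction hypothesis yields \eqref{ind}.

Finally, take $I=[M]$. Since $p>2$, we have $\sum_mm^{-(p+2)/4}\le C$ and $N\sum_{m>N}m^{-p/2}\le CN^{2-p/2}$. Also $\sum_{m\le K}m^{1-p/2}\le C\mathcal E$. Hence $\sum_{m\le M}\epsilon_m\le C+C\mathcal E/\ell$, and the theorem follows. \qed

\section{Anti-concentration in one row}\label{single}

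\subsection{General entries}

For a polynomial $g$, let $\|g\|$ be its $L^2$ norm on the unit circle. This equals the Euclidean norm of its coefficients. If $\deg g<N$ and $|\alpha|\le1$, then
\begin{equation}\label{shift}
\|g\|\le N\|(w-\alpha)g\| .
\end{equation}
Indeed, the coefficients of $g$ and of $\tilde g=(w-\alpha)g$ satisfy $g_j=\sum_{l=0}^{N-1}\alpha^l\tilde g_{j+1+l}$.

\begin{lem}\label{krylov}
Let $Y_0\in\C^{N\times N}$ and $u\in\C^N$, and put $P_y(w)=\det(w-Y_0-uy^\top)$ for $y\in\C^N$. Let $x$ be a random vector as in Section \ref{tools}. Suppose that $\|Y_0\|,|u|,|x|\le\Lambda_1$, where $\Lambda_1\ge1$. Put $\Gamma=3N\Lambda_1^2$ and $W^2=\E\|P_x\|^2$. Then for every integer $k\ge1$,
\[
\Pp\big(\|P_x\|<\Gamma^{-k}W/8\big)\le Ce^{-ck}.
\]
\end{lem}

\begin{proof}
Let $q(w)=\operatorname{adj}(w-Y_0)u$, and define $Bv=-v^\top q$. Then $B$ maps $\C^N$ into the polynomials of degree less than $N$, and $P_y=P_0+By$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $B$, with $s_j=0$ for $j>N$. Let $\delta=\min_{|y|\le\Lambda_1}\|P_y\|$, and fix a minimizer $y$. Since $P_y$ is monic, $\delta>0$.

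From $(w-Y_0)q=P_0u$ we get $(w-Y_0-uy^\top)q=P_yu$. Therefore
\begin{equation}\label{inter}
w\,Bv=B(Fv)-(v^\top u)P_y,\qquad F:=(Y_0+uy^\top)^\top,\quad\|F\|\le2\Lambda_1^2 .
\end{equation}
We claim that
\begin{equation}\label{gap}
s_j\le\Gamma\max(s_{j+1},\delta)\qquad\text{for all }j\ge1 .
\end{equation}

We may assume $s_j>0$. Let $V$ be the span of the first $j$ left singular vectors of $B$. The compression to $V$ of multiplication by $w$ has a unit eigenvector $g$, with an eigenvalue $\alpha$ satisfying $|\alpha|\le1$. By \eqref{shift},
\[
\operatorname{dist}(wg,V)=\|(w-\alpha)g\|\ge1/N .
\]
On the other hand, $g=Bv$ for some $v$ with $|v|\le1/s_j$. So \eqref{inter} gives
\[
\operatorname{dist}(wg,V)\le s_{j+1}|Fv|+\Lambda_1|v|\delta\le\frac{3\Lambda_1^2\max(s_{j+1},\delta)}{s_j}.
\]
These two bounds prove \eqref{gap}.

Since $P_x=P_y+B(x-y)$, we have $W\le\delta+2\Lambda_1s_1\le\Gamma\max(s_1,\delta)$. Iterating \eqref{gap} gives
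\[
W\le\Gamma^k\max(s_k,\delta).
\]
If $\delta\ge s_k$, then $\|P_x\|\ge\delta\ge\Gamma^{-k}W$ surely. Otherwise $s_k\ge\Gamma^{-k}W$. Projecting onto the first $k$ left singular vectors then gives $\|P_x\|\ge s_k|b+\Pi x|$, where $b\in\C^k$ is deterministic and $\Pi$ is a deterministic $k\times N$ matrix with orthonormal rows. Apply Lemma \ref{small} to $\Pi$, for which $d=k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onerow}(i)]
Fix all rows except $\xi_i$. Let $t_l$ be the $l$-th column of $K^{-1/2}T$, and put
\[
Y_0=r^{-1}\Big(A-z+\sum_{l\ne i}t_l\xi_l^\top\Big),\qquad u=r^{-1}t_i .
\]
Then $G=r^{2N}\|P_{\xi_i}\|^2$, and Lemma \ref{krylov} applies with $\Lambda_1=\Lambda^5$. It shows that $\log_+(\E_iG/G)/\log\Gamma$ has an exponential tail, with constants depending only on $p$ and $\kappa$. Hence $\E_i(G/\E_iG)^{-1/\ell}\le2$ for $\ell=C\log\Gamma$. Since $\log\Gamma\le C\log\Lambda$, the claim follows.
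\end{proof}

\subsection{Entries with a density}

We use the following theorem of Bobkov and Chistyakov \cite{BC}. If independent random vectors in $\mathbb R^d$ have densities bounded by $m_j$, then their sum has a density bounded by $(e^{-1}\sum_jm_j^{-2/d})^{-d/2}$.

\begin{proof}[Proof of Proposition \ref{onerow}(ii)]
With the other rows fixed, $G/\E_iG=|b+v^\top\xi_i|^2$, where $|b|^2+|v|^2=1$. We may assume $v\ne0$. In the complex case, apply the quoted theorem with $d=2$. In the real case, apply it with $d=1$ to the real or the imaginary part of $v^\top\xi_i$. In both cases,
\[
\Pp(|b+v^\top\xi_i|\le\epsilon)\le Ce^L\epsilon/|v| .
\]
For $\epsilon\le1/4$ this probability is also at most $4|v|^2$. This is trivial if $|v|\ge1/2$, and otherwise follows from Chebyshev's inequality. Combining the two bounds, the probability is at most $C(e^L\epsilon)^{2/3}$. Hence $\E_i(G/\E_iG)^{-1/4}\le Ce^L$, and Jensen's inequality gives the claim.
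\end{proof}

\section{Sharpness of the error terms}\label{examples}

We prove Proposition \ref{sharp}. Parts (a)--(c) use the same test function. Let $\varphi_0$ be a fixed smooth radial probability density on the unit disk, rescaled to the disk $|z|\le N^{-3}$. Let $\varphi_1$ be a fixed smooth radial probability density supported in $2\le|z|\le3$. Put
\[
f(w)=\int\log|z-w|^2\,(\varphi_0-\varphi_1)(z)\,dz .
\]
Then $f$ vanishes for $|w|\ge3$, and $\Delta f=4\pi(\varphi_0-\varphi_1)$. Also $\|\nabla f\|_\infty=O(N^3)$.

In all three examples, $U(z)\le2N\log|z|+1$ for $|z|\ge2$. Jensen's formula then gives $\int\varphi_1h\,dz\ge-1$. By \eqref{girko},
\begin{equation}\label{test}
\mathcal D(f)\le1+\int\varphi_0h\,dz .
\end{equation}
When $M=N$, $T=I$ and $A=0$, we have $U=N(|z|^2-1)$ in the unit disk and $U=2N\log|z|$ outside it.

\medskip
\noindent{\it Part (a).}
With probability $1-o(1)$, the least singular value of $X$ exceeds $N^{-2}$ \cite{Edelman}. Then $\log|\det(X-z)|$ is harmonic on the support of $\varphi_0$, and $\int\varphi_0h\,dz\le\log(\det X)^2+N$.

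The variable $(\det\xi)^2$ is distributed as a product of independent chi-square variables with $k=1,\dots,N$ degrees of freedom. Their logarithms have means $\log k-1/k+O(k^{-2})$ and variances $O(1/k)$. By Stirling's formula, $\log(\det X)^2+N$ has mean $-\frac12\log N+O(1)$ and variance $O(\log N)$. The claim follows from \eqref{test} and Chebyshev's inequality.

\medskip
\noindent{\it Part (b).}
Take $M=1$ and $T=e_N$. Let $A$ have ones on the superdiagonal and zeros elsewhere. Then $Y$ is a companion matrix, and
\[
\det(z-Y)=z^N-\sum_{j=1}^N\xi_{1j}z^{j-1},\qquad
\phi_z(u)=|z|^{2N}+u\sum_{j=0}^{N-1}|z|^{2j}.
\]
So $U\ge-1$ everywhere, and $U\le\log Z\le2N\log|z|+1$ for $|z|\ge2$. With probability $2^{-k}$ we have $\xi_{11}=\dots=\xi_{1k}=0$. In that case $|\det(z-Y)|\le3|z|^k$ for $|z|\le1/2$, and \eqref{test} gives $\mathcal D(f)\le5-6k\log N$.

\medskip
\noindent{\it Part (c).}
Let $\epsilon=25N^{1-p/2}$ and $X=\sqrt{1-\epsilon}\,X'+5V$. Here $X'$ has independent symmetric entries $\pm N^{-1/2}$. The independent matrix $V$ has independent symmetric entries in $\{0,\pm1\}$, each nonzero with probability $N^{-p/2}$. Assumption \ref{ass} holds with $\kappa=O(1)$.

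With probability $1-o(1)$, $V$ has at most $n:=2N^{2-p/2}$ nonzero entries. Condition on such a $V$. Let $\phi^V$ and $U^V$ be given by \eqref{defU} with $A=5V$ and $T=\sqrt{1-\epsilon}\,I$. Put $y=|z|^2+(1-\epsilon)u$, and suppose that row $i$ of $V$ has $n_i$ nonzero entries. The $i$-th diagonal entry of the matrix in \eqref{defU} equals $y$ if $n_i=0$. Otherwise it is at most $50n_i+2y\le100^{n_i}\max(1,y)$. By Hadamard's inequality,
\[
\phi^V_z(u)\le100^n\max(y^N,y^{N-n}).
\]
For $0<N'\le N$ we have $\sup_{y>0}[N'\log y-Ny/(1-\epsilon)]\le-N'(1+\epsilon)$. So, for $|z|\le N^{-3}$ and large $N$,
\[
U^V(z)-U(z)\le n\log100+2n-N\epsilon+1\le-2N^{2-p/2}.
\]
Apply \eqref{upper} and Proposition \ref{second} to the conditioned model. With probability $1-o(1)$, they give $\int\varphi_0(\log|\det(X-z)|^2-U^V)\,dz=O(\log N)$ as an upper bound. Now use \eqref{test}.

\medskip
\noindent{\it Part (d).}
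Let $n=\lfloor\log_{10}N\rfloor$, $\delta=10^{-n}$, $M=1$ and $T=\delta e_n$. Let the only nonzero entries of $A$ be $A_{12}=1/\delta$, $A_{j,j+1}=1$ for $2\le j<n$, and $A_{jj}=1$ for $j>n$. Then $\|A\|\le N$, and
\[
\det(z-Y)=(z-1)^{N-n}\Big(z^n-\xi_{11}-\delta\sum_{j=2}^n\xi_{1j}z^{j-1}\Big).
\]
If $\xi_{11}=0$, Rouch\'e's theorem places all $n$ zeros of the second factor in $|z|<1/4$. If $|\xi_{11}|=\sqrt2$, there is no zero in $|z|\le1/2$. Take any smooth $f$ that equals $1$ on $|z|\le1/4$ and vanishes on $|z|\ge1/2$. \qed

\appendix
\section{Properties of $U$ and $\nu$}\label{app}

We prove Lemma \ref{density}.

\medskip
\noindent{\it Subharmonicity.}
By \eqref{CB2}, $\phi_z(u)$ is a sum of squared moduli of polynomials in $z$. So its logarithm is subharmonic. As a polynomial in $u$, it has nonnegative coefficients and degree at most $N$. The supremum in \eqref{defU} may therefore be restricted to $0\le u\le N/K$. It follows that $e^U$ is continuous, that $U$ is subharmonic, and that $U(z)=2N\log|z|+o(1)$ at infinity. Hence $\nu$ is positive and has mass $N$.

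\medskip
\noindent{\it The case $A=0$.}
We may assume $n\ge1$. With $q=|z|^2$,
\[
U=(N-n)\log q+\max_{u\ge0}\Big[\sum_{i=1}^n\log(q+u\sigma_i)-Ku\Big].
\]
The bracket is strictly concave in $u$. Its maximizer $u(q)$ is $0$ if $Kq\ge\sum_i\sigma_i$, and otherwise solves the equation in \eqref{chi}. It is continuous, and $u(0)=n/K$. Since $U$ is radial,
\[
\nu\{|z|^2\le q\}=q\frac{dU}{dq}=N-n+\sum_i\frac q{q+u(q)\sigma_i}=N-Ku(q).
\]
Thus $\nu\{0\}=N-n$ and $\chi=-u'(q)$. Implicit differentiation gives \eqref{chi}.

\medskip
\noindent{\it Comparison with \cite{XYY}.}
That paper reduces to the case $N\le M$, where $n=K=N$. It defines $\tilde\chi_{\mathbb D}$ as $\frac14\Delta_z\int\log x\,\rho_{2c}(x,z)\,dx$. So we must show that this integral equals $U/N$.

Write $\langle\cdot\rangle$ for the average over the $\sigma_i$, and let $q>0$. For $v>0$, let $m_1,m_2>0$ be the Stieltjes transforms at $-v$ of the densities $\rho_{1c},\rho_{2c}$ of \cite{XYY}. The second of these is a probability density. With $D=q+v(1+m_1)(1+\sigma m_2)$, the defining equations \cite[(2.9), (2.10)]{XYY} are
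\[
\frac1{m_2}=v(1+m_1)+\frac q{1+m_1},\qquad\Big\langle\frac\sigma D\Big\rangle=\frac{m_1}{1+m_1}.
\]
Together with $\langle D/D\rangle=1$, they imply $\langle1/D\rangle=m_2/(1+m_1)$. Hence $\Phi=\langle\log D\rangle-vm_1m_2$ is stationary in $m_1$ and $m_2$, and $d\Phi/dv=m_2$. Since $\Phi=\log v+o(1)$ as $v\to\infty$, we get
\[
\Phi=\int\log(x+v)\rho_{2c}(x,z)\,dx .
\]

Now let $v\downarrow0$. Then $vm_1$ and $vm_2$ tend to $0$. The first equation shows that $vm_2(1+m_1)\le1$, so this quantity has a subsequential limit $u_0$. Along that subsequence, $\Phi\to\langle\log(q+u_0\sigma)\rangle-u_0$. The second equation gives $\langle\sigma/(q+u_0\sigma)\rangle\le1$. Equality holds if $u_0>0$, because then $m_1\to\infty$. Therefore $u_0=u(q)$, and the limit of $\Phi$ is $U/N$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AEK18} J.~Alt, L.~Erd\H os and T.~Kr\"uger. Local inhomogeneous circular law. {\em Ann. Appl. Probab.} 28:148--203, 2018.
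\bibitem{AEK21} J.~Alt, L.~Erd\H os and T.~Kr\"uger. Spectral radius of random matrices with independent entries. {\em Probab. Math. Phys.} 2:221--280, 2021.
\bibitem{AK} J.~Alt and T.~Kr\"uger. Inhomogeneous circular law for correlated matrices. {\em J. Funct. Anal.} 281:109120, 2021.
\bibitem{vBE} B.~von Bahr and C.-G.~Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. {\em Ann. Math. Statist.} 36:299--303, 1965.
\bibitem{Bai} Z.~D.~Bai. Circular law. {\em Ann. Probab.} 25:494--529, 1997.
\bibitem{BES} Z.~Bao, L.~Erd\H os and K.~Schnelli. Local single ring theorem on optimal scale. {\em Ann. Probab.} 47:1270--1334, 2019.
\bibitem{BC} S.~G.~Bobkov and G.~P.~Chistyakov. Bounds on the maximum of the density for sums of independent random variables. {\em J. Math. Sci.} 199:100--106, 2014.
\bibitem{BCG} C.~Bordenave, D.~Chafa\"i and D.~Garc\'ia-Zelada. Convergence of the spectral radius of a random matrix through its characteristic polynomial. {\em Probab. Theory Relat. Fields} 182:1163--1181, 2022.
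\bibitem{BYY1} P.~Bourgade, H.-T.~Yau and J.~Yin. Local circular law for random matrices. {\em Probab. Theory Relat. Fields} 159:545--595, 2014.
\bibitem{BYY2} P.~Bourgade, H.-T.~Yau and J.~Yin. The local circular law II: the edge case. {\em Probab. Theory Relat. Fields} 159:619--660, 2014.
\bibitem{Chen} Y.~Chen. An exponential lower bound for the permanent of random Bernoulli matrix. arXiv:2608.26707.
\bibitem{CES} G.~Cipolloni, L.~Erd\H os and D.~Schr\"oder. Mesoscopic central limit theorem for non-Hermitian random matrices. {\em Probab. Theory Relat. Fields} 188, 2024.
\bibitem{Edelman} A.~Edelman. Eigenvalues and condition numbers of random matrices. {\em SIAM J. Matrix Anal. Appl.} 9:543--560, 1988.
\bibitem{Girko} V.~Girko. The circular law. {\em Teor. Veroyatnost. i Primenen.} 29:669--679, 1984.
\bibitem{GNT} F.~G\"otze, A.~Naumov and A.~Tikhomirov. On local laws for non-Hermitian random matrices and their products. arXiv:1708.06950.
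\bibitem{HL} U.~Haagerup and F.~Larsen. Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras. {\em J. Funct. Anal.} 176:331--367, 2000.
\bibitem{HS} Y.~Han and Z.~Song. A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices. arXiv:2611.25547.
\bibitem{Kargin} V.~Kargin. Fuglede--Kadison determinants of shifted matrix semicircles. arXiv:2610.15180.
\bibitem{NV14} H.~H.~Nguyen and V.~Vu. Random matrices: law of the determinant. {\em Ann. Probab.} 42:146--167, 2014.
\bibitem{NV22} O.~Nguyen and V.~Vu. Roots of random functions: a framework for local universality. {\em Amer. J. Math.} 144:1--74, 2022.
\bibitem{Tao} T.~Tao. {\em Topics in Random Matrix Theory}. American Mathematical Society, 2012.
\bibitem{TV10} T.~Tao and V.~Vu, with an appendix by M.~Krishnapur. Random matrices: universality of ESDs and the circular law. {\em Ann. Probab.} 38:2023--2065, 2010.
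\bibitem{TV15} T.~Tao and V.~Vu. Random matrices: universality of local spectral statistics of non-Hermitian matrices. {\em Ann. Probab.} 43:782--874, 2015.
\bibitem{XYY} H.~Xi, F.~Yang and J.~Yin. Local circular law for the product of a deterministic matrix with a random matrix. arXiv:1603.04066.
\bibitem{Yin} J.~Yin. The local circular law III: general case. {\em Probab. Theory Relat. Fields} 160:679--732, 2014.
\bibitem{Zhong} P.~Zhong. Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra. arXiv:2108.09844.
\end{thebibliography}

\end{document}
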